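# A short proof of the joint ergodicity theorem for Hardy sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoso, Koutsogiannis, Kuca, Sun and Tsinas proved that Hardy sequences of polynomial growth are jointly ergodic for every system on which they satisfy the difference and product ergodicity conditions. We give a short proof. The main step is an induction on the dimensions of the subspaces under which the functions are invariant. It needs no information about the directions that PET induction produces, so it requires neither coefficient tracking nor concatenation.

## 1. Introduction

A *system* $(X,\mu,T_1,\dots,T_\ell)$ consists of commuting invertible measure-preserving maps of a standard probability space. We write $\mathbb E$ for a finite average, $[N]=\{1,\dots,N\}$ and $e(t)=e^{2\pi it}$. A sequence $(U_n)$ of measure-preserving maps is *ergodic* if $\mathbb E_{n\le N}U_nf\to\int f$ in $L^2$ for every bounded $f$. A *Hardy field* is a field of germs of real functions at $+\infty$ that is closed under differentiation.

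**Theorem 1** (the main theorem of [D2]). *Let $a_1,\dots,a_\ell$ be functions of polynomial growth from a Hardy field, and let $(X,\mu,T_1,\dots,T_\ell)$ be a system. Suppose that*

* **(D)** *$(T_j^{\lfloor a_j(n)\rfloor}T_k^{-\lfloor a_k(n)\rfloor})_n$ is ergodic on $X$ for all $j\ne k$;*
* **(P)** *$(T_1^{\lfloor a_1(n)\rfloor}\times\dots\times T_\ell^{\lfloor a_\ell(n)\rfloor})_n$ is ergodic on $X^\ell$.*

*Then for all $f_1,\dots,f_\ell\in L^\infty(\mu)$,*
$$\mathbb E_{n\le N}\prod_{j=1}^\ell T_j^{\lfloor a_j(n)\rfloor}f_j\longrightarrow\prod_{j=1}^\ell\int f_j\,d\mu\quad\text{in }L^2(\mu).$$

### Previous work

Berend and Bergelson [BB] proved the case $a_j(n)=n$, and Frantzikinakis and Kuca [FK1, FK2] the case of integer polynomials. Donoso, Koutsogiannis, Kuca, Sun and Tsinas proved the pairwise independent case in [D1] and the general case in [D2]. See [Ku] for a survey. In [D2] the Hardy field is assumed closed under composition and inversion, which we do not need.

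To my knowledge, the proof in [D2] is the only one known. Its difficulty lies in showing that Host–Kra seminorms control the averages. This takes four stages:

1. A box seminorm estimate is imported from [D1]. It rests on simultaneous Taylor approximation, PET induction with coefficient tracking, and quantitative concatenation.
2. Factors for generalized box seminorms are built using nilsequences and Walsh's convergence theorem, and a relative concatenation theorem is proved for them [D2, §§2–3].
3. The estimate is smoothed by an induction that reassigns transformations to iterates [D2, §4].
4. Condition (D) is exploited through a case analysis of exponential sums [D2, §§5–6].

### What is new

We replace all four stages and use no result of [D1] or [D2]. Stage 1 becomes a much weaker statement with a direct proof (Section 3). Stage 2 disappears. Stage 3 becomes an induction on dimension (Section 4). Stage 4 becomes the observation that a compactly supported probability measure on $\mathbb R$ has a Fourier transform with isolated zeros (Section 5).

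Along the way we prove a seminorm estimate for flows, which appears to be new. A *flow* is a measurable measure-preserving action $(T^v)$ of $G=\mathbb R^d$ on a standard probability space. A *curve* is a $G$-valued function whose coordinates have polynomial growth and lie in a fixed Hardy field.

Fix curves $\mathbf a_1,\dots,\mathbf a_\ell$ that are $O(x^\kappa)$, where $\kappa\in\mathbb N$, and put $\mathbf a_0=0$. Call a tuple $(f_1,\dots,f_\ell)$ of $[-1,1]$-valued functions on a flow *correlated* if
$$\limsup_{N\to\infty}\ \sup_{\theta_n\in[-1,1]}\Big\|\mathbb E_{n\le N}\,\theta_n\prod_{j=1}^\ell T^{\mathbf a_j(n)}f_j\Big\|_2>0 .$$
For $0\le j<k\le\ell$, define a subspace $E_{jk}\subseteq G$ by
$$E_{jk}^\perp=\{\xi\in G:\ \xi\cdot(\mathbf a_j-\mathbf a_k)=O(\log x)\}.$$
Let $\mathbf E^t$ be the list in which each $E_{jk}$ is repeated $t$ times. Let $\|\cdot\|_{\mathbf E^t}$ be the box seminorm along this list (Section 2).

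**Theorem 2.** *There is $t=t(d,\ell,\kappa)$ such that every correlated tuple, on any flow, satisfies $\|f_j\|_{\mathbf E^t}>0$ for all $j$.*

This is qualitative. We do not recover the polynomial bounds of [D1], and Theorem 1 does not need them.

### Quoted results

Besides textbook facts and two basic properties of Host's seminorms (Section 2), we use two theorems. Both are also used in [D2].

**Boshernitzan's theorem** [Bo, Theorem 1.3]. *Let $a$ be a Hardy field function of polynomial growth. If $|a(x)-p(x)|/\log x\to\infty$ for every $p\in\mathbb Q[x]$, then $(a(n))$ is equidistributed modulo $1$.*

**The Frantzikinakis–Kuca criterion** [FK1, Theorem 2.5]. *Let $m_1,\dots,m_\ell$ be arbitrary integer sequences, and consider a system in which each $T_j$ is ergodic. Suppose that*

* *(a) for some $s$, we have $\mathbb E_{n\le N}\prod_jT_j^{m_j(n)}f_j\to0$ in $L^2$ whenever the $f_j$ are bounded and some Host–Kra seminorm $\|f_j\|_{s,T_j}$ vanishes;*
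* *(b) $\mathbb E_{n\le N}\prod_j\lambda_j^{m_j(n)}\to0$ whenever each $\lambda_j$ is an eigenvalue of $T_j$ and not all $\lambda_j$ equal $1$.*

*Then $\mathbb E_{n\le N}\prod_jT_j^{m_j(n)}f_j\to\prod_j\int f_j$ in $L^2$ for all bounded $f_j$.*

As in [D2], the work lies in verifying (a).

### Sources of ideas

PET induction is due to Bergelson [Be]. For non-polynomial functions it is used with fixed shifts in [BH] and on short intervals in [F1, Ts]. Lemma 5 is a form of the dual–difference interchange of Peluse and Prendiville [PP], which Frantzikinakis [F2] brought to ergodic theory. Passing control back and forth between two functions is the "ping-pong" of [FK1], and [FK2] already tracks invariance properties of the functions. For vector polynomials over finite fields, He and Shao [HS] also treat ping and pong by one lemma and use an induction involving projections. Removing integer parts by a suspension flow is standard; see [Ko].

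## 2. Preliminaries

We write $u\ll v$ for $u=O(v)$ and $u\prec v$ for $u=o(v)$. For vectors, these symbols refer to Euclidean norms. Unless stated otherwise, functions on a flow take values in $[-1,1]$. An integer is *bounded* if it is bounded in terms of $d,\ell,\kappa$.

### Curves

Every Hardy field extends to one containing $\mathbb R$, all powers $x^\gamma$, and $\log x$ (see [Ro]). We work in such an extension. Its elements are eventually monotone, so curves that are $O(1)$ converge. Any two curves satisfy $b\ll c$ or $c\prec b$. We use two standard facts about a curve $b$.

* **(H1)** If $b\ll x^\gamma$ then $b'\ll x^{\gamma-1}$, and the converse holds for $\gamma>0$. Also $b\ll\log x$ if and only if $b'\ll1/x$. If $b\succ1$ then $b'\succ x^{-1.01}$.
* **(H2)** If $b\gg x^{-C}$ for some $C$, then $b'\ll|b|/x$. Hence $b(x)=b(N)+o(|b(N)|)$ for $x=N+o(N)$.

For (H1), compare $b'$ with the function in question and integrate. For (H2), let $u$ be a coordinate of largest growth. Then $xu'/u$ has a limit, which is finite because $\log|u|\ll\log x$. The same argument applies to $v+Mu$ for any other coordinate $v$ and a large constant $M$.

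### Box seminorms

A *direction* is a subspace or a cyclic subgroup of $G$. For a direction $U$, let $P_U$ be the conditional expectation onto the $U$-invariant functions. Let $X_U$ be $X\times X$ with the diagonal flow and the measure defined by
$$\int f\otimes g\,d\mu_U=\int f\,P_Ug\,d\mu .$$
For a list $\mathbf W=(W_1,\dots,W_s)$ of directions, iterating this construction gives a flow $(X_{\mathbf W},\mu_{\mathbf W})$ on $X^{\{0,1\}^s}$. Put
$$f^{\mathbf W}=f^{\otimes2^s},\qquad\|f\|_{\mathbf W}^{2^s}=\int f^{\mathbf W}d\mu_{\mathbf W}.$$
In particular $\|f\|_U=\|P_Uf\|_2$. If every $W_r$ equals $\mathbb Zv$, we obtain the Host–Kra seminorm $\|f\|_{s,T^v}$.

Host [Ho, Propositions 2 and 3] proved for cyclic directions that *$\|\cdot\|_{\mathbf W}$ is a seminorm*, and that *permuting $\mathbf W$ changes $\mu_{\mathbf W}$ only by the corresponding permutation of the digits in $\{0,1\}^s$*. Both facts extend to subspaces. Indeed, on any given flow, a subspace $U$ satisfies $P_U=P_{\mathbb Zu}$ for almost every $u\in U$, by the spectral theorem and Fubini's theorem. Only finitely many flows are involved in either fact.

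By the mean ergodic theorem, for any Følner sequence $(\Psi_M)$ in $U$,
$$\|f\|_{\mathbf W,U}^{2^{s+1}}=\|P_Uf^{\mathbf W}\|_2^2=\lim_M\mathbb E_{u\in\Psi_M}\|f\cdot T^uf\|_{\mathbf W}^{2^s}=\lim_M\mathbb E_{u,u'\in\Psi_M}\|T^uf\cdot T^{u'}f\|_{\mathbf W}^{2^s}.\tag{1}$$
Here the averages are taken with respect to Haar measure. We record four consequences.

* **(B1)** *Appending a direction does not decrease the seminorm.* This follows from the first equality in (1).
* **(B2)** *If every $U$-invariant function on $X$ is $U'$-invariant, then replacing $U$ by $U'$ does not decrease the seminorm.* Move $U$ to the front, remove the other directions by (1), and use $\|P_U\phi\|_2\le\|P_{U'}\phi\|_2$.
* **(B3)** *In a list of length at least $2$, replacing $\mathbb Zv$ by $\mathbb Rv$ preserves positivity.* The function $\tau\mapsto\|f\cdot T^{\tau v}f\|_{\mathbf W}^{2^s}$ is uniformly continuous with values in $[0,1]$. So if it has positive mean on $\mathbb Z$, it has positive mean on $\mathbb R$.
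* **(B4)** *On $[-1,1]$-valued functions, $f\mapsto\|f\|_{\mathbf W}^{2^s}$ is convex and weakly lower semicontinuous in $L^2$, and $\|P_Uf\|_{\mathbf W}\le\|f\|_{\mathbf W}$.* The map is convex and norm continuous, which gives semicontinuity. It is invariant under the flow, and $P_Uf$ is a limit of averages of translates of $f$.

## 3. Control along unspecified directions

**Proposition 3.** *Suppose that $\mathbf a_j-\mathbf a_k\succ\log x$ for all $0\le j<k\le\ell$. If $f$ is an entry of a correlated tuple, then $\|f\|_{\mathbf W}>0$ for some list $\mathbf W$ of boundedly many nonzero subspaces.*

The subspaces are allowed to depend on the flow and on the functions.

In this section, objects may depend on a parameter $N\to\infty$, and we pass freely to subsequences. Call $g=g_N$ *tame* if $|g_N|\le1$ and $\sup_N\|T^vg_N-g_N\|_2\to0$ as $v\to0$. Fixed functions are tame, and so are products and translates of tame functions. In a product of translates of tame functions, errors $o(1)$ in the exponents cause an error $o(1)$ in $L^2$.

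We apply the following form of the Cauchy–Schwarz inequality three times. For $h,h^0,h^1\in\mathbb N^s$ and $\epsilon\in\{0,1\}^s$, write $|h|=\sum_rh_r$ and $h^\epsilon=(h_r^{\epsilon_r})_r$.

**Lemma 4.** *Let $I$ be an interval of integers. Let $Q=Q_1\times\dots\times Q_s\subset\mathbb N^s$, with $s$ fixed and $\max Q_r=o(|I|)$. Let $g_1,\dots,g_s$ be tame, and let $\Phi(n)$ be functions with $|\Phi(n)|\le1$. Suppose that $G$-valued maps $c_r,\beta_r$ satisfy*
$$c_r(n+|h|)=c_r(n+|h|-h_r)+\beta_r(n,h_r)+o(1)$$
*uniformly for $n\in I$ and $h\in Q$. Then*
$$\Big(\mathbb E_{n\in I}\Big|\int\Phi(n)\prod_{r}T^{c_r(n)}g_r\Big|\Big)^{2^s}\le\mathbb E_{h^0,h^1\in Q}\,\mathbb E_{n\in I}\Big|\int\prod_{\epsilon}T^{-\sum_r\beta_r(n,h_r^{\epsilon_r})}\Phi(n+|h^\epsilon|)\Big|+o(1).$$

*Proof.* Multiplying each $\Phi(n)$ by a sign, we may drop the absolute value on the left. Replace $n$ by $n+|h|$, average over $h\in Q$, and compose the integrand with $T^{-\sum_r\beta_r(n,h_r)}$. Up to $o(1)$, the factor containing $g_r$ is now independent of $h_r$. For $r=1,\dots,s$ in turn, apply Cauchy–Schwarz, doubling $h_r$ and discarding the factors that contain $g_r$. ∎

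*Proof of Proposition 3.* A *configuration* consists of fixed curves $b_0,\dots,b_m$, with $m\ge1$, and tame functions $g_0=f,g_1,\dots,g_m$ such that
$$b_j-b_0\succ\log x\quad(j\ge1),\qquad\delta:=\limsup_N\mathbb E_{n\le N}\Big|\int\prod_{j=0}^mT^{b_j(n)}g_j\Big|>0.\tag{2}$$
The weighted averages in the definition of a correlated tuple are tame. Pairing them with themselves gives a configuration whose curves are $\mathbf a_0,\dots,\mathbf a_\ell$ in some order.

**Step 1: reduction to growth $x^{3/2}$.** This is ordinary PET induction. Let $\deg b$ be the least integer $k\ge0$ with $b\ll x^{k/2}$. Let $D=\max_j\deg(b_j-b_0)$, and call $b_i$ a *pivot* if $\deg(b_i-b_0)=D$.

The *weight* of a configuration with a chosen pivot $b_i$ is $(w_{2\kappa},\dots,w_1)$. Here $w_k$ counts the classes, modulo curves of degree less than $k$, among the differences $b_j-b_i$ of degree exactly $k$. We order weights lexicographically.

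Suppose $D\ge4$. Subtract the pivot from all curves, so that $b_i=0$ and $\deg b_0=D$. Every other curve of degree $0$ converges, so its factor can be absorbed into $g_i$. By Taylor's formula and (H1), $b(x+h)$ differs by $o(1)$ from the curve
$$b^h=\sum_{k\le\kappa}\frac{h^k}{k!}\,b^{(k)}.$$
Apply Lemma 4 with $s=1$, $Q=[M]$ and $c_1=\beta_1=0$ to remove $g_i$. For at least $\delta^2M^2$ pairs $(h,h')\in[M]^2$, the curves
$$b_j^{h},\ b_j^{h'}\qquad(j\ne i),\tag{3}$$
each carrying its function $g_j$, satisfy the second condition in (2).

Take $b_0^h$ as the new $b_0$. Clearly $b_j^h-b_0^h\succ\log x$ for $j\neq0$. By (H1), $b_0'\succ x^{(D-3)/2}$, while the higher derivatives are $O(x^{(D-4)/2})$. Thus $b_0^{h_1}-b_0^{h_2}\succ x^{1/2}$ whenever $h_1\ne h_2$. So for given $j$ and $h'$, the condition $b_j^{h'}-b_0^h\succ\log x$ fails for at most one $h$. If $M>m/\delta^2$, some pair $(h,h')$ therefore makes (3) a configuration.

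Let $k\ge1$ be the least degree of a curve in (3). Some curve of degree $k$ is a pivot. Indeed, if $k<D$ then every such curve is one, and if $k=D$ then all the curves have degree $k$. Choose such a pivot. Since $b_j^h$ and $b_j^{h'}$ lie in the class of $b_j$, subtracting the new pivot lowers $w_k$ by one and leaves $w_{k'}$ unchanged for $k'>k$.

Thus the weight drops, while the number of curves at most doubles. The possible sequences of weights form a finitely branching tree with no infinite branch. By König's lemma, we reach $D\le3$ in boundedly many steps. After subtracting $b_0$, we have a configuration with $m$ bounded and
$$b_0=0,\qquad\log x\prec b_j\ll x^{3/2}\quad(j\ge1).$$

**Step 2: reduction to slopes $O(1)$.** By (H1), we can choose integers $L=L(N)$ with $N^{0.9}\le L\prec N$ and $L|b_j'(N)|\to\infty$ for all $j\ge1$. Cut $\mathbb N$ into consecutive intervals $[R,R+L(R))$ and use the pigeonhole principle. After reindexing, the average in (2), taken over $I=[N,N+L)$, is at least $\delta/2$ along a sequence $N\to\infty$.

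We claim that there are a bounded $s\ge1$, a constant $\delta'>0$, tame functions $g_r$, and $N$-dependent maps $c_r$ and vectors $\alpha_r$ such that
$$\mathbb E_{n\in I}\Big|\int f\prod_{r=1}^sT^{c_r(n)}g_r\Big|\ge\delta',\qquad c_r'=\alpha_r+o(|\alpha_r|)\text{ on }[N,N+2L],\qquad\frac1L\prec\alpha_r\ll1.\tag{4}$$

Call $j$ *fast* if $b_j'\succ1$, and *slow* otherwise. In particular, $0$ is slow. If no index is fast, (4) follows from (H2). Otherwise, let the fast indices be $1,\dots,p$. By (H1),
$$N^{-1.01}\ll b_r''(N)\ll N^{-1/2}\qquad(r\in[p]).$$
Put $H=\lfloor N^{0.2}\rfloor$. Remove the fast factors by Lemma 4, with $Q=[H]^p$ and $\beta_r(n,h_r)=h_rb_r'(n)$. Its hypothesis holds with error $O(H^2N^{-1/2})=o(1)$. Compose the resulting integrand with $T^{\sum_rh_r^0b_r'(n)}$. We find $\delta'>0$ such that, for a proportion at least $\delta'$ of the pairs $(h^0,h^1)$,
$$\mathbb E_{n\in I}\Big|\int\prod_{j\text{ slow}}\ \prod_{\epsilon\in\{0,1\}^p}T^{c_{j,\epsilon}(n)}g_j\Big|\ge\delta',\tag{5}$$
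where
$$c_{j,\epsilon}(x)=b_j(x+|h^\epsilon|)-\sum_{r=1}^p\epsilon_r(h_r^1-h_r^0)\,b_r'(x).$$

The factor with $(j,\epsilon)=(0,0)$ is $f$. For any other $(j,\epsilon)$, set
$$\alpha=b_j'(N)-\sum_r\epsilon_r(h_r^1-h_r^0)\,b_r''(N),\qquad A=|b_j'(N)|,\qquad B=H\max_r\epsilon_r|b_r''(N)|.$$
By (H2), $c_{j,\epsilon}'=\alpha+o(A+B)$ on $[N,N+2L]$. Our choices of $H$ and $L$ give $1/L\prec A+B\ll1$.

It remains to avoid cancellation in $\alpha$. Fix $0<\eta<1/3$. If $A\ge2pB$, then always $|\alpha|\ge A/2\ge\eta(A+B)$. If $A<2pB$, take an $r$ attaining the maximum in $B$. Varying $h_r^1$ moves $\alpha$ along a line in steps of length $B/H$. Hence $|\alpha|<\eta(A+B)$ for a proportion at most $2\eta(2p+1)+1/H$ of the pairs.

So for $\eta$ small and $N$ large, some pair satisfying (5) has $|\alpha|\ge\eta(A+B)$ for every $(j,\epsilon)\ne(0,0)$. This proves (4).

**Step 3: slopes $O(1)$.** Let $q_r=\lceil1/|\alpha_r|\rceil$. Then $q_r\prec L$ and $1\le|q_r\alpha_r|\ll1$. Along a subsequence, $q_r\alpha_r\to v_r\ne0$.

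Fix $M_1,\dots,M_s\in\mathbb N$. Apply Lemma 4 to (4), with $\Phi=f$, $Q_r=q_r[M_r]$ and $\beta_r(n,q_rk)=kv_r$. Letting $N\to\infty$ gives
$$\delta'^{\,2^s}\le\mathbb E_{k^0,k^1\in[M_1]\times\dots\times[M_s]}\Big|\int\prod_\epsilon T^{-\sum_rk_r^{\epsilon_r}v_r}f\Big|.$$
Square, apply Cauchy–Schwarz, and use $|\int\phi|\le\|\phi\|_G$. Letting $M_1,\dots,M_s\to\infty$ in turn and using (1), we get $\|f\|_{G,\mathbb Zv_1,\dots,\mathbb Zv_s}>0$. By (B3), $\|f\|_{G,\mathbb Rv_1,\dots,\mathbb Rv_s}>0$. ∎

## 4. Proof of Theorem 2

### Dual functions

For a tuple $\mathbf f=(f_1,\dots,f_\ell)$, let $\mathbf f[i\leftarrow u]$ be the tuple with $f_i$ replaced by $u$. Let $\mathbf f^{\mathbf W}=(f_j^{\mathbf W})_j$, which is a tuple on $X_{\mathbf W}$.

An *$i$-dual* of $\mathbf f$ is a weak $L^2$ limit, along some sequence $N\to\infty$, of functions $F_N=\mathbb E_{n\le N}F_{N,n}$, where
$$F_{N,n}=\theta_{N,n}\,T^{-\mathbf a_i(n)}\Big(g_N\prod_{j\ne i}T^{\mathbf a_j(n)}f_j\Big),\qquad|\theta_{N,n}|\le1,\quad|g_N|\le1.$$
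The integral $\int uF_N$ is the inner product of $g_N$ with the weighted average formed from $\mathbf f[i\leftarrow u]$. Therefore
$$\mathbf f[i\leftarrow u]\text{ is correlated}\iff\int uF\ne0\text{ for some $i$-dual $F$ of }\mathbf f.\tag{6}$$
For the forward implication, take $g_N$ to be that weighted average and use weak compactness.

**Lemma 5.** *Let $F$ be an $i$-dual of $\mathbf f$ with $\|F\|_{\mathbf W,U}>0$, where $\mathbf W$ has length $s\ge1$. Then $\mathbf f^{\mathbf W}[i\leftarrow u]$ is correlated for some $U$-invariant function $u$ on $X_{\mathbf W}$.*

*Proof.* Pass to a subsequence along which $K_N=\mathbb E_{n\le N}F_{N,n}^{\mathbf W}$ converges weakly. Its limit $K$ is an $i$-dual of $\mathbf f^{\mathbf W}$. We take $u=P_UK$. By (6), it suffices to show that $\int K\,P_UK>0$.

Moving $U$ from the end of the list to the front gives, for all $\phi,\psi$,
$$\int\phi^{\mathbf W}P_U\psi^{\mathbf W}\,d\mu_{\mathbf W}=\int(\phi\otimes\psi)^{\mathbf W}d\mu_{U,\mathbf W}=\|\phi\otimes\psi\|_{\mathbf W}^{2^s}.$$
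The last seminorm is taken on $X_U$. By convexity,
$$\int K_N\,P_UK_{N'}=\mathbb E_{n\le N}\,\mathbb E_{n'\le N'}\|F_{N,n}\otimes F_{N',n'}\|_{\mathbf W}^{2^s}\ge\|F_N\otimes F_{N'}\|_{\mathbf W}^{2^s}.$$
Let $N'\to\infty$ and then $N\to\infty$. The tensor product is weakly continuous in each factor separately, so (B4) gives
$$\int K\,P_UK\ge\|F\otimes F\|_{\mathbf W}^{2^s}=\|F\|_{U,\mathbf W}^{2^{s+1}}>0.\qquad∎$$

### The induction

A tuple has *type* $\mathbf V=(V_1,\dots,V_\ell)$ if each $f_j$ is invariant under the subspace $V_j$. Every tuple has type $(0,\dots,0)$. We prove Theorem 2 for tuples of type $\mathbf V$, on all flows at once, by downward induction on $\sum_j\dim V_j$.

Fix $\mathbf V$. Assume that one bounded $t\ge1$ works for all types of larger total dimension. This is vacuous when every $V_j$ equals $G$. The hypothesis is used only in the next lemma.

**Lemma 6.** *Let $\mathbf f$ be correlated of type $\mathbf V$, and let $i\in[\ell]$. There is a function $\phi$ such that $\mathbf f[i\leftarrow\phi]$ is correlated of type $\mathbf V$ and, for every nonempty list $\mathbf W$ and every subspace $U\not\subseteq V_i$,*
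$$\|\phi\|_{\mathbf W,U}>0\quad\Longrightarrow\quad\|f_j\|_{\mathbf W,\mathbf E^t}>0\ \text{ for all }j\ne i.$$

*Proof.* By (6), there is an $i$-dual $F$ with $\int f_iF\ne0$. Since $f_i$ is $V_i$-invariant, $\phi=P_{V_i}F$ is nonzero. Hence $\int\phi F>0$, and $\mathbf f[i\leftarrow\phi]$ is correlated by (6).

Suppose $\|\phi\|_{\mathbf W,U}>0$, and put $U'=U+V_i$. Since $\phi^{\mathbf W}$ is $V_i$-invariant, $P_{U'}\phi^{\mathbf W}=P_U\phi^{\mathbf W}$. By (B4) and (1),
$$\|F\|_{\mathbf W,U'}\ge\|\phi\|_{\mathbf W,U'}=\|\phi\|_{\mathbf W,U}>0.$$
Lemma 5 gives a correlated tuple $\mathbf f^{\mathbf W}[i\leftarrow u]$ on $X_{\mathbf W}$. Its type is $\mathbf V$ with $V_i$ replaced by the strictly larger space $U'$. By the induction hypothesis, $\|f_j^{\mathbf W}\|_{\mathbf E^t}>0$ for $j\ne i$. This says exactly that $\|f_j\|_{\mathbf W,\mathbf E^t}>0$. ∎

Entries of a correlated tuple are nonzero. So for a correlated tuple of type $\mathbf V$,
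$$\|f_j\|_U=\|f_j\|_2>0\quad\text{whenever }U\subseteq V_j.\tag{7}$$
Let $J=\{j:V_j\ne G\}$. For $j\notin J$, the desired conclusion follows from (7) and (B1).

**Case 1: $J=\{i\}$.** The other functions are invariant under the whole flow and factor out of the average. Put $E=E_{0i}$. Let $\sigma$ be the spectral measure of $f_i$, so that $\hat\sigma(v)=\int f_i\,T^vf_i$. Then
$$\big\|\mathbb E_{n\le N}\theta_nT^{\mathbf a_i(n)}f_i\big\|_2^4\le\mathbb E_{n,n'\le N}\big|\hat\sigma(\mathbf a_i(n)-\mathbf a_i(n'))\big|^2=\iint\big|\mathbb E_{n\le N}\,e((\xi-\xi')\cdot\mathbf a_i(n))\big|^2d\sigma(\xi)\,d\sigma(\xi').$$
For each $p\in\mathbb Q[x]$, the set $\{\zeta:\zeta\cdot\mathbf a_i-p\ll\log x\}$ is empty or a coset of $E^\perp$. By Boshernitzan's theorem, the integrand tends to $0$ unless $\xi-\xi'$ lies in one of these countably many cosets. Since the tuple is correlated, $\sigma$ must give positive mass to some coset of $E^\perp$. By (1), with $(\Psi_M)$ a Følner sequence in $E$,
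$$\|f_i\|_{E,E}^4\ge\lim_M\mathbb E_{v\in\Psi_M}|\hat\sigma(v)|^2=(\sigma\times\sigma)\{\xi-\xi'\in E^\perp\}>0.$$
Now (B1) gives $\|f_i\|_{\mathbf E^2}>0$.

**Case 2: $|J|\ge2$.** Choose distinct $i,k\in J$, with $V_k\not\subseteq V_i$ if this is possible, and put $V=V_i$. If it is not possible, then $V_j=V$ for all $j\in J$. Consider the following statement.

> $C(j,r)$: there is a bounded $t'\ge1$ such that every correlated tuple of type $\mathbf V$ satisfies $\|f_j\|_{\mathbf E^{t'},U_1,\dots,U_r}>0$ for some subspaces $U_1,\dots,U_r\not\subseteq V$, which may depend on the tuple.

We must prove $C(j,0)$ for all $j$. First we show that $C(k,r)$ holds for some bounded $r$.

If $V_k\not\subseteq V$, then (7) and (B1) give $C(k,1)$. If $V_k$ contains some $E_{jj'}$, they give $C(k,0)$. In the remaining case, every $f_j$ is $V$-invariant and $V$ contains no $E_{jj'}$. Let $\pi$ be the orthogonal projection onto $V^\perp$. Then $T^{\mathbf a_j(n)}f_j=T^{\pi\mathbf a_j(n)}f_j$. Moreover $\pi\mathbf a_j-\pi\mathbf a_{j'}\succ\log x$ for $0\le j<j'\le\ell$, because $V^\perp\not\subseteq E_{jj'}^\perp$. Apply Proposition 3 to the flow restricted to $V^\perp$. It produces nonzero subspaces of $V^\perp$, and these are not contained in $V$. This gives $C(k,r)$.

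Next, Lemma 6 gives two implications. In each, we apply the premise to the tuple containing $\phi$.

* **$C(k,r)$ implies $C(j,r)$ for all $j\ne k$.** Use Lemma 6 at the index $k$. By (B1) we may append the direction $U=G$ to the list for $\phi$, and $G\not\subseteq V_k$.
* **$C(i,r)$ implies $C(k,r-1)$ when $r\ge1$.** Use Lemma 6 at the index $i$, with $U=U_r\not\subseteq V_i$.

Each implication increases $t'$ by $t$. Alternating them, we obtain
$$C(k,r)\Rightarrow C(i,r)\Rightarrow C(k,r-1)\Rightarrow\dots\Rightarrow C(k,0).$$
The first implication then gives $C(j,0)$ for every $j$. All bounds are uniform in $\mathbf V$, so the induction is complete. ∎

## 5. Proof of Theorem 1

By (P), each sequence $(T_j^{\lfloor a_j(n)\rfloor})$ is ergodic, so each $T_j$ is ergodic. Applying (P) to a tensor product of eigenfunctions gives condition (b) of the Frantzikinakis–Kuca criterion. It remains to verify (a).

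If Cesàro averages converge, then averages over intervals in $[1,2N]$ of length $\gg N$ converge to the same limit. Suppose some $a_j\ll\log x$. By (H1) and monotonicity, $\lfloor a_j\rfloor$ is constant on a subinterval of $(N,2N]$ of length $\gg N$. Averaging over it gives $\|f\|_2=|\int f|$ for every bounded $f$. Then all functions are constant and the theorem is trivial. So assume that $a_j\succ\log x$ for all $j$.

Let $G=\mathbb R^\ell$, with standard basis $e_1,\dots,e_\ell$, and take the curves $\mathbf a_j=a_je_j$. On $Y=X\times[0,1)^\ell$, with the product measure, define the suspension flow
$$S^v(x,y)=\Big(\prod_jT_j^{\lfloor y_j+v_j\rfloor}x,\ \{y+v\}\Big).$$
For each $j$, the $\mathbb Ze_j$-invariant functions are exactly the functions of $y$. In particular, the flow is ergodic.

**Lemma 7.** *Let $E=E_{jk}$ with $0\le j<k\le\ell$. There is $c>0$ such that every $E$-invariant function on $Y$ is $S^{ce_k}$-invariant.*

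*Proof.* This is clear if $e_k\in E$. Otherwise some $\xi\in E^\perp$ has $\xi_k\ne0$. Since $a_k\succ\log x$, this forces $j\ge1$ and $\beta a_j-a_k\ll\log x$ for some real $\beta$. Since $a_j\succ\log x$, every $\xi\in E^\perp$ then satisfies $\xi_j=\beta\xi_k$. Thus $e_j-\beta e_k\in E$.

Let $\mathcal K$ be the space of complex $E$-invariant functions in $L^2(Y)$, and let $R^\tau$ be the restriction of $S^{\tau e_k}$ to $\mathcal K$. On $\mathcal K$,
$$S^{\lfloor a_j(n)\rfloor e_j-\lfloor a_k(n)\rfloor e_k}=R^{\tau(n)},\qquad\tau(n)=\beta\lfloor a_j(n)\rfloor-\lfloor a_k(n)\rfloor .$$
By (H1), $\tau(n)-\tau(N)=O(1)$ for $N<n\le2N$. Along a subsequence, the distributions of these differences converge to a compactly supported probability measure $\nu$. Its Fourier transform $\hat\nu$ is entire with $\hat\nu(0)=1$, so it has finitely many zeros in each compact interval.

Let $\phi\in\mathcal K$ satisfy $P_{\mathbb Ze_k}\phi=0$. Then $\phi(\cdot,y)$ has mean zero for almost every $y$. Applying (D) in each fibre gives
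$$\|\mathbb E_{N<n\le2N}R^{\tau(n)}\phi\|_2\to0.$$
Hence the spectral measure $\sigma_\phi$ of $\phi$ for $R$ satisfies $\int|\hat\nu|^2d\sigma_\phi=0$. On the other hand, $R^1$-invariant functions have spectral measure carried by $\mathbb Z$. So $\mathcal K$ is spanned by eigenfunctions of $R$ whose frequencies lie in the discrete set $\mathbb Z\cup\{\gamma\in\mathbb R:\hat\nu(\gamma)=0\}$.

These frequencies form a group. Indeed, let $\phi,\psi\in\mathcal K$ be eigenfunctions with frequencies $\gamma,\gamma'$. Dividing each by its modulus on its support, we may assume they lie in $L^\infty$. By ergodicity of the flow, $\phi\cdot S^v\bar\psi\ne0$ for some $v$. This is an eigenfunction in $\mathcal K$ with frequency $\gamma-\gamma'$.

A discrete subgroup of $\mathbb R$ lies in $c^{-1}\mathbb Z$ for some $c>0$. Then $R^c$ is the identity. ∎

We now verify (a) with $s=t\binom{\ell+1}2$, where $t\ge2$ is given by Theorem 2. If a function has Host–Kra seminorm zero, so do its real and imaginary parts. We may therefore take the $f_j$ to be $[-1,1]$-valued. Suppose that $\mathbb E_{n\le N}\prod_jT_j^{\lfloor a_j(n)\rfloor}f_j$ does not tend to $0$. We must show that $\|f_j\|_{s,T_j}>0$ for every $j$.

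Split $\mathbb N$ into $2^\ell$ classes according to the digits $\epsilon_j=\lfloor2\{a_j(n)\}\rfloor$. For one class, with indicator $\theta_n$, the averages weighted by $\theta_n$ do not tend to $0$. Put $\tilde f_j(x,y)=f_j(x)$. For $n$ in this class and $y\in[0,\frac12)^\ell$,
$$\big(S^{a_j(n)e_j}S^{-\epsilon_je_j/2}\tilde f_j\big)(x,y)=f_j\big(T_j^{\lfloor a_j(n)\rfloor}x\big).$$
Hence the tuple $(S^{-\epsilon_je_j/2}\tilde f_j)_j$ is correlated. Box seminorms are invariant under the flow, so Theorem 2 gives $\|\tilde f_j\|_{\mathbf E^t}>0$ for every $j$.

Fix $j$, and change each direction $E=E_{ik}$ of the list in three steps:
$$E\ \to\ \mathbb Zce_k\ \to\ \mathbb Re_k\ \to\ \mathbb Ze_j .$$
The first step preserves positivity by Lemma 7 and (B2), and the second by (B3). The third does so by (B2), because $\mathbb Re_k$-invariant functions depend only on $y$. Since $S^{e_j}=T_j\times\mathrm{id}$, we conclude that
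$$\|f_j\|_{s,T_j}=\|\tilde f_j\|_{\mathbb Ze_j,\dots,\mathbb Ze_j}>0 .$$
This verifies (a) and proves Theorem 1. ∎

## References

[BB] D. Berend and V. Bergelson, *Jointly ergodic measure-preserving transformations*, Israel J. Math. 49 (1984).

[Be] V. Bergelson, *Weakly mixing PET*, Ergodic Theory Dynam. Systems 7 (1987).

[BH] V. Bergelson and I. J. Håland Knutson, *Weak mixing implies weak mixing of higher orders along tempered functions*, Ergodic Theory Dynam. Systems 29 (2009).

[Bo] M. Boshernitzan, *Uniform distribution and Hardy fields*, J. Anal. Math. 62 (1994).

[D1] S. Donoso, A. Koutsogiannis, B. Kuca, W. Sun and K. Tsinas, *Seminorm estimates and joint ergodicity for pairwise independent Hardy sequences*, arXiv:2410.15130.

[D2] S. Donoso, A. Koutsogiannis, B. Kuca, W. Sun and K. Tsinas, *Resolving the joint ergodicity problem for Hardy sequences*, arXiv:2506.20459.

[F1] N. Frantzikinakis, *Multiple recurrence and convergence for Hardy sequences of polynomial growth*, J. Anal. Math. 112 (2010).

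[F2] N. Frantzikinakis, *Joint ergodicity of sequences*, Adv. Math. 417 (2023).

[FK1] N. Frantzikinakis and B. Kuca, *Joint ergodicity for commuting transformations and applications to polynomial sequences*, Invent. Math. 239 (2025); arXiv:2207.12288.

[FK2] N. Frantzikinakis and B. Kuca, *Seminorm control for ergodic averages with commuting transformations along pairwise dependent polynomials*, Ergodic Theory Dynam. Systems 43 (2023).

[Ho] B. Host, *Ergodic seminorms for commuting transformations and applications*, Studia Math. 195 (2009); arXiv:0811.3703.

[HS] D. He and X. Shao, *On the multidimensional polynomial Szemerédi theorem*, arXiv:2611.17136.

[Ko] A. Koutsogiannis, *Integer part polynomial correlation sequences*, Ergodic Theory Dynam. Systems 38 (2018).

[Ku] B. Kuca, *Joint ergodicity – 40 years on*, arXiv:2603.18974.

[PP] S. Peluse and S. Prendiville, *Quantitative bounds in the nonlinear Roth theorem*, Invent. Math. 238 (2024).

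[Ro] M. Rosenlicht, *Hardy fields*, J. Math. Anal. Appl. 93 (1983).

[Ts] K. Tsinas, *Joint ergodicity of Hardy field sequences*, Trans. Amer. Math. Soc. 376 (2023).
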